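\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\hat{\mathcal L}}
\newcommand{\cc}{\mathcal C}

\begin{document}
\title[Pointwise approximations: a short proof]{Pointwise approximations for invariant densities of intermittent maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahsoun, Bose and Duan on pointwise Ulam-type approximation of invariant densities for interval maps with a neutral fixed point. One telescoping sum controls both the singularity of the density and its normalization. With $m$ cells, the error at $x$ is at most $Cx^{-\alpha}\frac{\ln m}{m}$. This improves the original weight $x^{-1-\alpha}$, and $C$ is smaller than the original constant.
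\end{abstract}
\maketitle

\section{Introduction}
An Ulam-type scheme replaces a transfer operator by a matrix, whose fixed vector approximates the invariant density. Error bounds in $L^1$ are known for uniformly expanding maps \cite{KMY} and for maps with a neutral fixed point \cite{M,GN,NT}. Applications to rare events, however, require the value of the density at a given point.

\bigskip

For maps of the form $x+x^{1+\alpha}+o(x^{1+\alpha})$ near $0$, Bahsoun, Bose and Duan \cite{BBD} obtained such values by discretizing an induced map and pulling the result back to the whole interval. They bounded the error at $x$ by $C^*x^{-1-\alpha}\frac{\ln m}{m}$, with $C^*$ explicit. Recently, Korepanov, Wei and Wormell \cite{KWW} achieved far higher precision for the Liverani--Saussol--Vaienti family, by a different scheme which depends on analyticity.

\bigskip

The difficulty is that the pullback is an infinite series along a backward orbit of the neutral branch. In \cite{BBD} it is estimated term by term. This takes six lemmas, involving a second order expansion, the speed at which backward orbits approach $0$, an infinite product, and a separate estimate of the return times.

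\bigskip

In this note we observe that the series is dominated by a telescoping one (Lemma \ref{tele}), so that no decay rate for its terms is needed. The same bound, integrated, controls the normalizing constant. This gives Theorem \ref{main}, and the theorem of \cite{BBD}, with its constant, follows as Corollary \ref{co}. We also prove directly the estimate for the induced map which \cite{BBD} imports from \cite{BB}, where it rests on the spectral perturbation theorem of \cite{KL}.

\bigskip

The tools are classical. Bounds on sums of derivatives along a neutral branch go back to Thaler \cite{T}. Comparing $x^{-\alpha}$ with its image under that branch is a step in the cone argument of Liverani, Saussol and Vaienti \cite{LSV}; see also \cite{M}. The pullback is treated as a linear operator into a weighted space in \cite{BS,NT}. For the induced map we use coupling in the form given by Korepanov, Kosloff and Melbourne \cite{KKM}, together with the familiar comparison of the exact and discretized dynamics over about $\ln m$ steps (cf.\ \cite{KMY,BB,GN}).

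\bigskip

Section \ref{prelim} describes the discretization. Section \ref{neutral} introduces the maps and states the main result, which is proved in section \ref{proofs}. Section \ref{uniform} contains the direct proof of the imported estimate, and is independent of sections \ref{neutral} and \ref{proofs}.

\section{Preliminaries}\label{prelim}
\subsection{An expanding system with full branches}\label{expanding}
Let $\Delta\subset[0,1]$ be a closed interval, $\lambda$ Lebesgue measure and $\hat\lambda=\lambda/|\Delta|$. A \emph{density} on $\Delta$ is a function $g\ge0$ with $\int_\Delta g\,d\hat\lambda=1$. Let $\hat T:\Delta\to\Delta$ have countably many monotone onto branches, whose domains partition $\Delta$ up to a null set. We suppose that the inverse branches $v_n$ are $C^2$ and that
\begin{equation}\label{dist}
|v_n'|\le\gamma<1,\qquad |v_n''|\le D|v_n'|\qquad\text{on }\Delta.
\end{equation}
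The second condition is the usual bound $|\hat T''|/(\hat T')^2\le D$. The transfer operator
$$\hl g=\sum_n (g\circ v_n)\,|v_n'|$$
has a unique invariant density $\hat f$, which is Lipschitz. As in \cite{BBD}, we write $V$ for the variation on $\Delta$ and $C_{LY}$ for a constant in the Lasota--Yorke inequality
\begin{equation}\label{LY}
V\hl g\le\gamma Vg+C_{LY}\|g\|_1 .
\end{equation}
We use \eqref{LY} only to compare our constant with $C^*$.

\subsection{The discretization}
Cut $\Delta$ into closed cells $I_1,\dots,I_m$ of length $h=|\Delta|/m$. Let $g_i$ be the average of $g$ on $I_i$, and put $g_0=g_1$ and $g_{m+1}=g_m$. Following Ding and Li \cite{DL}, let $Q_mg$ be the function which is affine on each $I_i$, with values $(g_{i-1}+g_i)/2$ and $(g_i+g_{i+1})/2$ at its left and right endpoints. The finite rank operator $\mathbb P_m=Q_m\hl$ preserves positivity and integrals, so it has an invariant density $\hat f_m$.

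\begin{theorem}[cf.\ \cite{BB}]\label{unif}
There is a computable constant $\hat C$ such that for all\footnote{In \cite{BBD} the range is written $m\in\mathbb N$. The value $m=1$ has to be excluded, since $\ln 1=0$ while $\hat f_1\equiv1$.} $m\ge2$
\begin{equation}\label{rate}
\|\hat f-\hat f_m\|_\infty\le\hat C\,\frac{\ln m}{m}.
\end{equation}
\end{theorem}

Section \ref{uniform} proves this with a formula for $\hat C$. In what follows, $\hat C$ may be any constant for which \eqref{rate} holds.

\section{Pointwise approximations for maps with a neutral fixed point}\label{neutral}
\subsection{The intermittent system}
Let $\alpha,x_0\in(0,1)$. Let $T:[0,1]\to[0,1]$ have two branches, which extend to $C^1$ bijections $T_1:[0,x_0]\to[0,1]$ and $T_2:[x_0,1]\to[0,1]$ and are $C^2$ away from $0$. We suppose that $|T_2'|\ge\beta>1$ and
\begin{equation}\label{form}
T_1(x)=x+x^{1+\alpha}\bigl(1+\delta_0(x)\bigr),\qquad \delta_0(0+)=0,\quad\delta_0'\ge0 .
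\end{equation}
In particular $\delta_0\ge0$. Put $\Delta=[x_0,1]$. From $1=T_1(x_0)\ge x_0+x_0^2$ we get
\begin{equation}\label{third}
|\Delta|\ge1/3 .
\end{equation}

Let $\tau$ be the first return time to $\Delta$ and $\hat T=T^\tau$ the induced map. Its inverse branches are the restrictions to $\Delta$ of
$$v_n=T_2^{-1}\circ T_1^{-(n-1)}:(0,1]\to\Delta,\qquad n\ge1 .$$
As in \cite{BBD}, it is part of the setting that $\hat T$ satisfies \eqref{dist}. There this is quoted from \cite{Y}, and the constants $\hat C$ and $C_{LY}$ in the statement presuppose it. See also Remark \ref{remD}.

\subsection{The pullback and the statement of the main result}
For a bounded function $g$ on $\Delta$ define
$$Eg(x)=\begin{cases} g(x), & x\in\Delta,\\[2pt]
\sum_{n\ge1} g(v_nx)\,|v_n'(x)|, & 0<x<x_0.\end{cases}$$
The standard inducing formula \cite[Lemma 3.3]{BV} expresses the invariant density of $T$ as
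$$f^*=c\,E\hat f,\qquad c^{-1}=\int_\Delta\tau\hat f\,d\hat\lambda .$$
The approximation studied in \cite{BBD} is\footnote{We keep the normalization of \cite{BBD}, in which $f^*$ and $f_m$ have Lebesgue integral $|\Delta|$. Rescaling to integral $1$ multiplies the error by at most $3$, by \eqref{third}, which the factor $1/500$ in Corollary \ref{co} absorbs.}
$$f_m=c_m\,E\hat f_m,\qquad c_m^{-1}=\int_\Delta\tau\hat f_m\,d\hat\lambda .$$

\begin{theorem}\label{main}
For all $m\ge1$ and $x\in(0,1]$,
$$x^\alpha|f^*(x)-f_m(x)|\le\frac{30\,\|\hat f\|_\infty}{1-\alpha}\,\|\hat f-\hat f_m\|_\infty .$$
\end{theorem}

The result of \cite{BBD} is stated with the norm $\|f\|_{\mathcal B}=\sup_{0<x\le1}x^{1+\alpha}|f(x)|$ and the constant
$$C^*=\hat C\Bigl(1+\frac{x_0^{1+\alpha}}{\beta}+M(1+\alpha)\Bigr)\Bigl(1+C_3\Bigl(\frac{C_{LY}}{1-\gamma}+\frac1{|\Delta|}\Bigr)\Bigr),$$
where
\begin{gather*}
C_0=\frac{\alpha(1+\alpha)}2\bigl(1+\delta_0(x_0)\bigr)^2,\qquad
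C_1=\bigl(2[2^{1/\alpha}-1]\bigr)^{1/\alpha},\qquad
C_2=\frac{1-x_0}{x_0^{1+\alpha}}\,C_1^{1+\alpha},\\
M=\frac{C_1^{1+\alpha}e^{2C_0C_1^{2\alpha}}}{\beta},\qquad
C_3=\frac1\beta+\frac{C_2}{\beta|\Delta|}\Bigl(\alpha+\frac{2-\alpha}{1-\alpha}\Bigr).
\end{gather*}
The next statement contains Theorem 3.1 and Corollary 3.2 of \cite{BBD}.

\begin{corollary}\label{co}
For all $m\ge2$,
$$\|f^*-f_m\|_{\mathcal B}\le\sup_{0<x\le1}x^\alpha|f^*(x)-f_m(x)|\le\frac{C^*}{500}\,\frac{\ln m}{m}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{main} and \eqref{rate}, it remains only to compare constants. As $T_2$ maps $\Delta$ bijectively to $[0,1]$, we have $\beta|\Delta|\le1$, so $\beta\le3$. Also $C_0\ge\alpha^2$, $C_1^\alpha\ge2/\alpha$, $C_1^{1+\alpha}\ge4$ and $1-x_0\ge x_0^{1+\alpha}$. Hence $M\ge4e^8/3$ and $C_3\ge4/(1-\alpha)$. Finally, \eqref{LY} gives $\|\hat f\|_\infty\le1+V\hat f\le1+C_{LY}/(1-\gamma)$. Therefore
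\[
C^*\ge\hat CMC_3\|\hat f\|_\infty\ge500\cdot\frac{30\,\|\hat f\|_\infty}{1-\alpha}\,\hat C.\qedhere
\]
\end{proof}

\section{Proofs}\label{proofs}
\subsection{A telescoping lemma}
\begin{lemma}\label{tele}
For bounded $g$ and $x\in(0,1]$ we have $|Eg(x)|\le3x^{-\alpha}\|g\|_\infty$.
\end{lemma}

\begin{proof}
For $y\in(0,x_0]$ write $z=T_1y=y(1+u)$, where $u=y^\alpha(1+\delta_0(y))\ge y^\alpha$. Then $z^\alpha\le2u$, because $z\le2y$ when $u\le1$, and $z\le1$ in any case. Using $\delta_0'\ge0$ and then Bernoulli's inequality,
\begin{equation}\label{step}
T_1'(y)\ge1+\alpha u+u\ge(1+u)^\alpha+u\ge z^\alpha\bigl(y^{-\alpha}+\tfrac12\bigr).
\end{equation}
Let $y_n=T_1^{-n}x$ and $d_n=(T_1^{-n})'(x)$, so that $d_0=1$ and $d_{n-1}=T_1'(y_n)d_n$. Taking $y=y_n$ and $z=y_{n-1}$ in \eqref{step}, and multiplying by $d_n/y_{n-1}^\alpha$, we obtain
$$\frac{d_n}2\le\frac{d_{n-1}}{y_{n-1}^\alpha}-\frac{d_n}{y_n^\alpha},\qquad n\ge1 .$$
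The right side telescopes, so $\sum_{n\ge0}d_n\le1+2x^{-\alpha}\le3x^{-\alpha}$. Since $|v_n'(x)|\le d_{n-1}$, this proves the lemma for $x<x_0$. On $\Delta$ it is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\eps=\|\hat f-\hat f_m\|_\infty$. Up to endpoints, $\{\tau>n\}=v_n((0,x_0))$ for $n\ge1$. Hence, by Lemma \ref{tele},
$$\int_\Delta\tau\,d\lambda=|\Delta|+\sum_{n\ge1}\int_0^{x_0}|v_n'|\,d\lambda=\int_0^1E1\,d\lambda\le\frac3{1-\alpha}.$$
Since $\tau\ge1$, we have $c,c_m\le1$. Together with \eqref{third}, this gives
$$|c-c_m|\le|c^{-1}-c_m^{-1}|\le\eps\int_\Delta\tau\,d\hat\lambda\le\frac{9\eps}{1-\alpha}.$$
Now apply Lemma \ref{tele} to $f^*-f_m=E\bigl(c_m(\hat f-\hat f_m)+(c-c_m)\hat f\bigr)$. As $\|\hat f\|_\infty\ge1$,
$$x^\alpha|f^*(x)-f_m(x)|\le3\Bigl(\eps+\frac{9\eps\|\hat f\|_\infty}{1-\alpha}\Bigr)\le\frac{30\,\|\hat f\|_\infty}{1-\alpha}\,\eps .$$
This proves the theorem.\qed

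\begin{remark}\label{remD}
The constants in \eqref{dist} are easy to compute. One can take $\gamma=1/\beta$. Under the usual bound $|T_1''(y)|\le Ky^{\alpha-1}$, telescoping also supplies $D$. Indeed, the first inequality in \eqref{step} gives $T_1'(y)/z-1/y\ge\alpha u/z\ge\frac\alpha2y^{\alpha-1}$, so $\sum_{k\ge1}y_k^{\alpha-1}d_k\le2/(\alpha x)$. Differentiating
$$-\ln|v_n'|=\ln|T_2'(v_n)|+\sum_{k=1}^{n-1}\ln T_1'(y_k)$$
then shows that $D=\|T_2''\|_\infty+2K/(\alpha x_0)$ will do.
\end{remark}

\section{The expanding estimate and its constant}\label{uniform}
We prove Theorem \ref{unif}, for any map as in subsection \ref{expanding}, with
$$\hat C=7a^2e^{2a},\qquad a=\frac{D+1}{1-\gamma}>1 .$$
Let $\cc_b$ be the convex set of positive Lipschitz densities with $|g'|\le bg$ almost everywhere. Such a density takes the value $1$, so $e^{-b}\le g\le e^b$. By \eqref{dist}, $\hl$ maps $\cc_a$ into $\cc_{\gamma a+D}=\cc_{a-1}$.

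\subsection{Iterating $\hl$}
Put $\kappa=e^{-a}/a$. If $g\in\cc_{a-1}$, then $|g'|\le(a-1)g\le a(g-\kappa)$, so $(g-\kappa)/(1-\kappa)\in\cc_a$. Thus $\hl$ sends a difference of two elements of $\cc_a$ to $1-\kappa$ times another such difference. It follows that $\hl^n1$ converges uniformly to an invariant density, so $\hat f\in\cc_a$, and that
\begin{equation}\label{mix}
\|\hl^ng-\hat f\|_\infty\le e^a(1-\kappa)^n,\qquad g\in\cc_a .
\end{equation}

\subsection{Locating $\hat f_m$}
Suppose $m\ge3a^2$ and $g\in\cc_{a-1}$. Let $J$ be the union of a cell $I_i$ and its neighbours, so that $\max_Jg\le e^{3a/m}\min_Jg$. On $I_i$, the values of $Q_mg$ lie between $\min_Jg$ and $\max_Jg$, and its slope $(g_{i+1}-g_{i-1})/(2h)$ has modulus at most $\|g'\|_{L^\infty(J)}\le(a-1)\max_Jg$. Since $(a-1)e^{3a/m}\le(a-1)e^{1/a}\le a$, we conclude that
\begin{equation}\label{Q}
Q_mg\in\cc_a,\qquad e^{-3a/m}g\le Q_mg\le e^{3a/m}g .
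\end{equation}
So $\mathbb P_m$ preserves the compact convex set of elements of $\cc_a$ which are affine on each cell. By Brouwer's theorem it has a fixed point $p$ there.

To see that $\hat f_m=p$, let $w=\hat f_m-tp$ with $t=\min(\hat f_m/p)$. Then $w=Q_m\hl w\ge0$, and $w$ has a zero. If $w(x)=0$, then $\hl w$ has average zero on a cell containing $x$, so $w(v_nx)=0$ for all $n$ by continuity. The iterated preimages of a point are dense, since the branches are onto and $\gamma<1$. Hence $w=0$, and integrating gives $t=1$. Thus $\hat f_m\in\cc_a$.

\subsection{Proof of Theorem \ref{unif}}
Let $m\ge3a^2$. Taking $g=\hl\hat f_m$ in \eqref{Q} gives
$$e^{-3a/m}\hl\hat f_m\le\hat f_m\le e^{3a/m}\hl\hat f_m .$$
As $\hl$ is positive, iteration yields $|\ln\hat f_m-\ln\hl^n\hat f_m|\le3an/m$. Both $\hat f_m$ and $\hl^n\hat f_m$ are at most $e^a$, so by \eqref{mix}
$$\|\hat f_m-\hat f\|_\infty\le e^a\Bigl(\frac{3an}m+e^{-\kappa n}\Bigr).$$
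The choice $n=\lceil\kappa^{-1}\ln m\rceil\le2ae^a\ln m$ gives \eqref{rate}.

If $2\le m<3a^2$, note that $\hat f_m\le m$, since the cell averages of a density are at most $m$. Hence
$$\|\hat f-\hat f_m\|_\infty\le\max\{m,e^a\}\le3e^a\le\frac{9a^2e^a}{m}\le\hat C\,\frac{\ln m}m ,$$
and the proof is complete.\qed

\end{document}
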